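# Exact constraints on the BLMSSM from particle masses and vacuum stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mass limits on the exotic particles of the supersymmetric model with gauged baryon and lepton numbers (BLMSSM) have been turned into parameter constraints by scanning two parameters at a time. We solve these limits in closed form for all parameters, including complex phases. We then require the vacuum to be a global minimum of the tree-level potential. This forces four linear inequalities between the masses of the two exotic quarks and the four exotic squarks of either charge, up to an explicit D-term shift and independently of all soft terms. When the D-terms vanish in the vacuum, the list is complete: every spectrum that obeys it occurs at a global minimum of the full potential. We also obtain a lower bound on the lightest exotic squark mass, and the largest allowed trilinear coupling of each exotic squark pair to the baryonic Higgs fields for any $\tan\beta_B$.

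## I. Introduction

The Standard Model neither stabilizes the weak scale nor contains dark matter. Its minimal supersymmetric extension (MSSM) addresses both problems, but allows operators that make the proton decay. The BLMSSM controls these operators by gauging baryon and lepton numbers and breaking them near the TeV scale [1,2]. Anomaly cancellation then requires exotic quarks and leptons, whose mass matrices were given in [3].

Li, Chen and Xing [4] asked which parameters are compatible with lower limits on the new masses. They diagonalized the mass matrices numerically and drew contours in two-parameter planes, with the other parameters fixed. Later studies of the model and its extensions, such as [5], also rely on numerical scans.

Positive squared masses only make the vacuum a local minimum. Deeper charge- and colour-breaking minima are well known in the MSSM [6,7]. The closest analysis to ours is that of Le Mouël [8]. For one stop pair and one Higgs field, he found a sufficient condition, approximately $A_t\le m_{\tilde t_L}+m_{\tilde t_R}$, and an iterative procedure for the critical coupling. The vacua of the supersymmetric $B-L$ model were studied numerically in [9]. We know of no such analysis for the BLMSSM, and of no earlier characterization of the spectra that stability allows when several flavours mix.

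In this work we first replace the scans of the exotic sectors in [4] by necessary and sufficient inequalities. Our main result, Theorem 2, then determines which quark and squark masses can coexist in a stable vacuum. Its inequalities are known in linear algebra, where they constrain the off-diagonal block of a Hermitian matrix [10]. What is new is that vacuum stability enforces them for arbitrary soft terms. Theorem 3 gives the corresponding limits on the trilinear couplings.

Section II introduces the model. Section III collects the mass matrices and solves the mass limits. Section IV derives the stability constraints, Section V evaluates them, and Section VI concludes. All results are at tree level.

## II. The BLMSSM

Under $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_B$, with couplings $g_3,g_2,g_1,g_B$, the exotic quark superfields are

$$Q_4\sim(3,2,\tfrac16,B_4),\quad U_4^c\sim(\bar3,1,-\tfrac23,-B_4),\quad D_4^c\sim(\bar3,1,\tfrac13,-B_4),$$

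$$Q_5^c\sim(\bar3,2,-\tfrac16,-1-B_4),\quad U_5\sim(3,1,\tfrac23,1+B_4),\quad D_5\sim(3,1,-\tfrac13,1+B_4).$$

The Higgs singlets $\Phi,\varphi$ have $B=\pm1$, and the singlets $X,X'$ have $B=\pm(\tfrac23+B_4)$. The superpotential is $W=W_{MSSM}+W_B+W_L+W_X$, with

$$\begin{aligned}W_B={}&\lambda_QQ_4Q_5^c\Phi+\lambda_UU_4^cU_5\varphi+\lambda_DD_4^cD_5\varphi+\mu_B\Phi\varphi\\&+Y_{u_4}Q_4H_uU_4^c+Y_{d_4}Q_4H_dD_4^c+Y_{u_5}Q_5^cH_dU_5+Y_{d_5}Q_5^cH_uD_5,\\W_X={}&\lambda_1QQ_5^cX+\lambda_2U^cU_5X'+\lambda_3D^cD_5X'+\mu_XXX'.\end{aligned}\tag{1}$$

The part $W_L$ contains the mass term $\mu_L\Phi_L\varphi_L$ of the leptonic Higgs singlets, and cubic terms with two lepton superfields each.

The soft potential contains a mass $m_i^2$ for each scalar multiplet except $X,X'$. It also contains $-A_kW_k+{\rm h.c.}$ for each cubic term $W_k$ of $W$, and a term such as $-B_B\mu_B\Phi\varphi+{\rm h.c.}$ for each bilinear.

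The vacuum expectation values (VEVs) are $\langle\Phi\rangle=v_B/\sqrt2$ and $\langle\varphi\rangle=\bar v_B/\sqrt2$, with $\tan\beta_B=\bar v_B/v_B$ and $v_{bt}^2=v_B^2+\bar v_B^2$. The electroweak ones are $v_u,v_d$, with $v^2=v_u^2+v_d^2$ and $\tan\beta=v_u/v_d$. We define

$$m_{Z_B}=g_Bv_{bt},\qquad \Delta_B=\tfrac12m_{Z_B}^2\cos2\beta_B,\qquad \Omega=\frac{\Delta_B^2}{2g_B^2}+\frac{m_Z^2v^2\cos^22\beta}{8}.\tag{2}$$

Thus $\Omega$ is the baryonic plus electroweak D-term energy of the vacuum. With the pseudoscalar mass $m_{A_B}^2=2B_B\mu_B/\sin2\beta_B$, stationarity gives

$$m_\Phi^2+|\mu_B|^2=m_{A_B}^2\sin^2\beta_B-\Delta_B,\qquad m_\varphi^2+|\mu_B|^2=m_{A_B}^2\cos^2\beta_B+\Delta_B.\tag{3}$$

The exotic squarks form three pairs $f=Q,U,D$. Each pair has a triplet $T_f$, an antitriplet $\bar T_f$ and a Higgs singlet $S_f$:

$$(T_f,\bar T_f,S_f)=(Q_4,Q_5^c,\Phi),\quad(U_5,U_4^c,\varphi),\quad(D_5,D_4^c,\varphi).$$

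We take $\lambda_f\neq0$ and write $M_f=|\lambda_f\langle S_f\rangle|$. The mixing parameters are

$$\tilde A_Q=A_{BQ}-\mu_B^*\tan\beta_B,\qquad \tilde A_{U,D}=A_{BU,BD}-\mu_B^*\cot\beta_B.\tag{4}$$

We call the vacuum *stable* if it is a global minimum of the tree-level potential $V$, not necessarily the only one.

## III. The mass matrices and the mass limits

Let $m>0$ be a lower limit on the masses in a given sector. The conditions below follow from elementary linear algebra.

**1. Baryon neutralinos.** The mass matrix is

$$\mathcal M_N=\begin{pmatrix}2M_B&-g_Bv_B&g_B\bar v_B\\-g_Bv_B&0&-\mu_B\\g_B\bar v_B&-\mu_B&0\end{pmatrix}.$$

All three masses exceed $m$ if and only if $|\mu_B|>m$ and

$$\left|2M_B-\frac{m_{Z_B}^2\mu_B^*\sin2\beta_B}{|\mu_B|^2-m^2}\right|>m\left(1+\frac{m_{Z_B}^2}{|\mu_B|^2-m^2}\right).\tag{5}$$

To prove this, move the phase of $\mu_B$ into $M_B$. Let $h$ be the higgsino block and $n=g_B(-v_B,\bar v_B)^T$. Then $h^2=\mu_B^2$, $n^Tn=m_{Z_B}^2$ and $n^Thn=\mu_Bm_{Z_B}^2\sin2\beta_B$. A unit higgsino vector orthogonal to $n$ has an image of norm $\mu_B$, so $\mu_B>m$ is necessary.

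The real symmetric matrix

$$R=\begin{pmatrix}{\rm Re}\,\mathcal M_N&{\rm Im}\,\mathcal M_N\\{\rm Im}\,\mathcal M_N&-{\rm Re}\,\mathcal M_N\end{pmatrix}$$

has as eigenvalues the three masses and their negatives. We therefore need $R-m$ to have three positive eigenvalues. Its higgsino part supplies two. Using $(\pm h-m)^{-1}=(\pm h+m)/(\mu_B^2-m^2)$, the $2\times2$ Schur complement has eigenvalues $\pm a-b$, where $a$ and $b$ are the left and right sides of (5). A third positive eigenvalue exists exactly when $a>b$.

**2. Exotic quarks.** For charge $2/3$, put $T=(Q_4^u,U_5)$ and let $\bar T$ consist of the matching component of $Q_5^c$ and of $U_4^c$. Then $W\supset\bar T^TMT$, where, up to signs from the $SU(2)$ contractions,

$$M=\frac1{\sqrt2}\begin{pmatrix}\lambda_Qv_B&Y_{u_5}v_d\\Y_{u_4}v_u&\lambda_U\bar v_B\end{pmatrix}.\tag{6}$$

For charge $-1/3$, replace $\lambda_U,\ Y_{u_5}v_d,\ Y_{u_4}v_u$ by $\lambda_D,\ Y_{d_5}v_u,\ Y_{d_4}v_d$. The masses $M_1\le M_2$ are the singular values of $M$. Both exceed $m$ exactly when the numbers $M_i^2-m^2$ have positive sum and product, that is,

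$$2m^2<{\rm Tr}\,M^\dagger M<m^2+|\det M|^2/m^2.\tag{7}$$

**3. The $X$ scalars.** Their mass squared matrix has diagonal entries $|\mu_X|^2\pm(\tfrac23+B_4)\Delta_B$ and off-diagonal entry $-B_X\mu_X$. Both masses exceed $m$ if and only if

$$|\mu_X|^2-m^2>\sqrt{(\tfrac23+B_4)^2\Delta_B^2+|B_X\mu_X|^2}.\tag{8}$$

**4. Exotic squarks.** In the basis $z=(T,\bar T^*)$, the mass squared matrix of either charge is

$$\mathcal P=m_{\rm soft}^2+\mathcal M^2+\mathcal D+\Xi,\qquad \mathcal M^2=\begin{pmatrix}M^\dagger M&0\\0&MM^\dagger\end{pmatrix},\qquad \Xi=-\begin{pmatrix}0&\Gamma^\dagger\\\Gamma&0\end{pmatrix}.\tag{9}$$

The matrices $m_{\rm soft}^2$ and $\mathcal D$ are diagonal. For a scalar with charges $T_3,Q_{\rm em},B$, the entry of $\mathcal D$ is $(T_3-Q_{\rm em}s_W^2)m_Z^2\cos2\beta+B\Delta_B$. Each entry of $\Gamma$ is the corresponding entry of $M$ times a mixing parameter: (4) on the diagonal, and its electroweak analogue off the diagonal. We denote the masses by $\tilde m_1\le\dots\le\tilde m_4$.

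We derived (9) from (1), and some entries differ from those printed in [4]. In particular, the $\mu_B$ term in the $Q_4$–$Q_5^c$ entry has coefficient $1/\sqrt2$ rather than $\sqrt2$.

Let $P_T,P_{\bar T}$ be the diagonal blocks of $\mathcal P$. By the Schur complement, $\tilde m_1>m$ if and only if

$$P_T>m^2,\qquad P_{\bar T}>m^2,\qquad \big\|(P_{\bar T}-m^2)^{-1/2}\,\Gamma\,(P_T-m^2)^{-1/2}\big\|<1,\tag{10}$$

where $\|\cdot\|$ is the operator norm.

## IV. Constraints from a stable vacuum

### A. A condition for each squark direction

Let $z$ be a unit vector in the 24-dimensional complex space of exotic squarks. The matrices (9) act on it colour by colour and charge by charge. Let $\Lambda\ge0$ be the part of $V$ quartic in the exotic squarks, evaluated at $z$. Define

$$p=z^\dagger m_{\rm soft}^2z,\quad k=z^\dagger(\mathcal M^2+\mathcal D)z,\quad x=|z^\dagger\Xi z|,\quad a_\pm^2=p+k\pm x,\quad \eta=2\sqrt{\Omega\Lambda}.\tag{11}$$

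**Theorem 1.** *If the vacuum is stable, then every $z$ satisfies $a_-^2\ge0$ and, with $a_\pm\ge0$,*

$$\tfrac14(a_+-a_-)^2-\eta\ \le\ k\ \le\ \tfrac14(a_++a_-)^2+\eta.\tag{12}$$

*Proof.* Multiply the VEVs of $H_u,H_d,\Phi,\varphi$ by a common real number $t$, and set the exotic squarks to $\sqrt\rho\,z$. Keep all other fields at their vacuum values.

No cubic term of $W$ contains only Higgs fields. At $\rho=0$ the potential is therefore even in $t$, has quartic coefficient $\Omega$, and is stationary at $t=1$. In (9), $\mathcal M^2$ and $\mathcal D$ are quadratic in the VEVs and $\Xi$ is linear. There are no terms of odd order in the exotic squarks. After changing the sign of $t$ if necessary, we have exactly

$$V-V_{\rm vac}=\Omega(t^2-1)^2+\rho\,F(t)+\rho^2\Lambda,\qquad F(t)=p+xt+kt^2.\tag{13}$$

This is nonnegative for all $\rho\ge0$ if and only if $F(t)\ge-\eta|t^2-1|$. At $t=\pm1$ the condition reads $a_\pm^2\ge0$.

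For $t\neq\pm1$, put $s=(1+t)/(1-t)$. Then

$$\frac{F(t)}{1-t^2}=\frac{(1+s)a_+^2+(1+1/s)a_-^2}{4}-k.$$

The range $|t|<1$ corresponds to $s>0$, where the infimum of the right side is $\frac14(a_++a_-)^2-k$. This must be at least $-\eta$. The range $|t|>1$ corresponds to $s<0$, $s\ne-1$, where the supremum is $\frac14(a_+-a_-)^2-k$. This must be at most $\eta$. ∎

Every step is reversible, so the conditions of the theorem are also sufficient for (13) to be nonnegative. Since $a_+^2+a_-^2=2(p+k)$, they are equivalent to $p+k\ge0$ together with

$$x^2\le(p+k)^2-\big(|p-k|-2\eta\big)_+^2,\tag{14}$$

where $(r)_+=\max(r,0)$. The absence of tachyons gives only the first term on the right.

### B. The allowed spectra

Now restrict $z$ to one colour and one electric charge. Let $Y_{\max}$ be the largest modulus of the four couplings in (6), and let $B_{\max}=\max(|B_4|,|1+B_4|)$.

The four couplings belong to four different Higgs fields, so the F-terms contribute at most $Y_{\max}^2|T|^2|\bar T|^2\le Y_{\max}^2/4$ to $\Lambda$. Bounding each D-term by its largest charge gives

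$$\Lambda\le\bar\Lambda=\frac{Y_{\max}^2}{4}+\frac{g_3^2}{6}+\frac{g_2^2}{8}+\frac{2g_1^2}{9}+\frac{g_B^2B_{\max}^2}{2}.$$

We set

$$\bar\eta=\|\mathcal D\|+2\sqrt{\Omega\bar\Lambda},\qquad \bar M_i=\sqrt{(M_i^2-\bar\eta)_+}.\tag{15}$$

The shift $\bar\eta$ contains no soft parameter. It vanishes for $\tan\beta=\tan\beta_B=1$.

**Theorem 2.** *(a) In any stable vacuum of the BLMSSM, the exotic quarks and squarks of either charge satisfy*

$$\begin{gathered}2\bar M_1\le\tilde m_1+\tilde m_4,\qquad 2\bar M_1\le\tilde m_2+\tilde m_3,\qquad 2\bar M_2\le\tilde m_3+\tilde m_4,\\2(\bar M_1+\bar M_2)\le\tilde m_1+\tilde m_2+\tilde m_3+\tilde m_4.\end{gathered}\tag{16}$$

*If the smallest entry $m_0^2$ of $m_{\rm soft}^2$ is at least $\bar\eta$, then also*

$$\tilde m_1\ge\sqrt{m_0^2-\bar\eta}-\sqrt{M_2^2+\bar\eta}.\tag{17}$$

*(b) Conversely, let positive numbers $M_1\le M_2$ and $\tilde m_1\le\dots\le\tilde m_4$ satisfy (16) with $\bar M_i=M_i$. Then there are parameters with $\tan\beta=\tan\beta_B=1$ for which these numbers are the masses in a chosen charge sector, and the vacuum is a global minimum in all scalar fields of the model.*

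*Proof of (a).* Let $\sigma={\rm diag}(1,1,-1,-1)$ and $\mathcal P'=\sigma\mathcal P\sigma$. The matrices $\mathcal P$ and $\mathcal P'$ have the same eigenvalues. Their expectation values in $z$ are $a_+^2$ and $a_-^2$ in some order.

For $s>0$ and real $a,b$ we have $(a+b)^2\le(1+s)a^2+(1+1/s)b^2$. The upper bound in (12), applied to every $z$, therefore gives

$$4(\mathcal M^2-\bar\eta)\le(1+s)\mathcal P+(1+1/s)\mathcal P'.$$

Put $s=r^2$ and multiply by $r^2$. The Hermitian matrix polynomial

$$N(r)=r^4\mathcal P+r^2\big[\mathcal P+\mathcal P'-4(\mathcal M^2-\bar\eta)\big]+\mathcal P'$$

is then positive semidefinite for all real $r$.

We use the matrix Fejér–Riesz theorem [11]. It states that an $n\times n$ matrix polynomial of degree at most $2d$ that is positive semidefinite on $\mathbb R$ equals $G(r)^\dagger G(r)$ for real $r$, where $G$ is an $n\times n$ matrix polynomial of degree at most $d$. Write $G=G_2r^2+G_1r+G_0$ and compare the coefficients of $r^4$, $r^0$ and $r^2$:

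$$G_2^\dagger G_2=\mathcal P,\qquad G_0^\dagger G_0=\mathcal P',\qquad 4(\mathcal M^2-\bar\eta)=(G_2-G_0)^\dagger(G_2-G_0)-G_1^\dagger G_1.\tag{18}$$

Thus $G_2$ and $G_0$ both have singular values $\tilde m_i$. The eigenvalues of $\mathcal M^2$ are $M_2^2,M_2^2,M_1^2,M_1^2$. By (18), the singular values $s_1\ge\dots\ge s_4$ of $G_2-G_0$ are at least $2\bar M_2,2\bar M_2,2\bar M_1,2\bar M_1$ respectively.

Weyl's inequality for singular values is $s_{i+j-1}(A+B)\le s_i(A)+s_j(B)$ [12]. The choices $(i,j)=(1,4),(2,3),(1,2)$ give the first line of (16). The triangle inequality for the trace norm gives the second line.

For (17), take $z$ to be the lightest eigenvector of $\mathcal P$, so that $a_-=\tilde m_1$. The lower bound in (12) gives

$$a_+-a_-\le2\sqrt{k+\eta},\qquad (a_++a_-)^2=4(p+k)-(a_+-a_-)^2\ge4(p-\eta).$$

Subtract the first relation from the square root of the second, and use $k+\eta\le M_2^2+\bar\eta$ and $p-\eta\ge m_0^2-\bar\eta$.

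*Proof of (b).* We use the sum-of-squares form familiar from supergravity potentials [6]. Give each multiplet a real number $c_i$ and take

$$V=\sum_i\big|\partial W/\partial z_i-c_iz_i^*\big|^2+V_D\ \ge0,\tag{19}$$

where the sum runs over all scalars. This is a BLMSSM potential with $m_i^2=c_i^2$, in which each $A$ or $B$ parameter is the sum of the $c_i$ of the fields in its term. We choose $c_X=c_{X'}=0$, so that $X,X'$ have no soft masses.

Take $\mu,\mu_B,\mu_L$ real. For each of the three Higgs pairs, set both $c_i$ equal to the coefficient of the product of the two neutral fields in $W$. Then $V=0$ when the two VEVs in each pair are equal and all other fields vanish. This point is a global minimum.

At this point the squark matrix is

$$\mathcal P=\mathcal H^2,\qquad \mathcal H=\begin{pmatrix}-c_T&M^\dagger\\M&-c_{\bar T}\end{pmatrix},$$

where $c_T,c_{\bar T}$ are arbitrary real diagonal matrices. The matrix $M$ is also arbitrary, since its entries contain four independent couplings.

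It remains to find a real symmetric $4\times4$ matrix whose eigenvalues have moduli $\tilde m_i$ and whose off-diagonal block has singular values $M_1,M_2$. Its diagonal blocks can then be diagonalized without changing these data. Existence is a special case of [10]; we give a direct construction.

Let $E,E'$ be real symmetric $2\times2$ matrices whose four eigenvalues are the $\tilde m_i$. Rotating the two blocks of ${\rm diag}(E,-E')$ into each other by an angle $\theta$ produces the off-diagonal block $\frac12(E+E')\sin2\theta$. If $E$ and $E'$ are diagonal, the two entries can be rotated by independent angles. Put

$$\Sigma=\sum_i\tilde m_i,\qquad e=\tilde m_1+\tilde m_2,\qquad \ell=\min(\tilde m_1+\tilde m_4,\ \tilde m_2+\tilde m_3).$$

There are three cases.

- If $2M_1\le e$, take diagonal matrices that pair $\tilde m_1$ with $\tilde m_2$ and $\tilde m_3$ with $\tilde m_4$. This works because $2M_2\le\Sigma-e$.
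- If $2M_2\le\Sigma-\ell$, pair $\tilde m_1$ with $\tilde m_4$ and $\tilde m_2$ with $\tilde m_3$. This works because $2M_1\le\ell$.
- Otherwise put $\gamma=\Sigma/(2M_1+2M_2)\ge1$. Then $e<2\gamma M_1=\Sigma-2\gamma M_2<\ell$. Take $E={\rm diag}(\tilde m_4,\tilde m_2)$, and let $E'$ be ${\rm diag}(\tilde m_3,\tilde m_1)$ rotated by an angle $\psi$. As $\psi$ goes from $0$ to $\pi/2$, the smaller eigenvalue of $E+E'$ moves continuously from $e$ to $\ell$, while the trace stays $\Sigma$. Some $\psi$ thus gives eigenvalues $2\gamma M_1$ and $2\gamma M_2$. Choose $\sin2\theta=1/\gamma$. ∎

For $\bar\eta=0$, stability therefore implies no relation among these six masses beyond (16). The construction in (b) places no upper limit on the Yukawa couplings, so perturbativity may restrict the spectra further.

### C. The largest trilinear couplings

We next consider the *baryonic sector*, meaning $\Phi$, $\varphi$ and all exotic squarks, in the limit $v\to0$ with $H_u=H_d=0$. Here $\Omega=\Delta_B^2/(2g_B^2)$. We assume that the shifted soft masses $\hat m_i^2=m_i^2+B_i\Delta_B$ are positive, where $B_i$ is the baryon number of squark $i$.

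For a pair $f$, and for $u^2+y^2\le1$ with $y>0$, define

$$\begin{gathered}p=\tfrac12\big[(1+u)m_{T_f}^2+(1-u)m_{\bar T_f}^2\big],\qquad q=(B_4+\tfrac12)u\mp\tfrac12,\qquad k=M_f^2+q\Delta_B,\\\Lambda_f=\tfrac14|\lambda_f|^2y^2+\tfrac12g_B^2q^2+\kappa_fu^2+\kappa_f'(1-u^2-y^2),\qquad\eta=2\sqrt{\Omega\Lambda_f}.\end{gathered}\tag{20}$$

The upper sign applies to $Q$ and the lower sign to $U,D$. The constants are

$$\kappa_Q=\frac{g_3^2}{24}+\frac{g_1^2}{72},\quad\kappa_U=\frac{g_3^2}{6}+\frac{2g_1^2}{9},\quad\kappa_D=\frac{g_3^2}{6}+\frac{g_1^2}{18},\quad\kappa_Q'=0,\quad\kappa'_{U,D}=\frac{g_3^2}{8}.$$

Finally, let

$$\tilde A_f^{\max}=\inf_{u,y}\ \frac{1}{M_f\,y}\sqrt{(p+k)^2-\big(|p-k|-2\eta\big)_+^2}.\tag{21}$$

The radicand is nonnegative because $\eta\ge|q\Delta_B|$ and $p+q\Delta_B>0$.

**Theorem 3.** *In the baryonic sector the following hold.*

*(a) The vacuum is stable if $m_{A_B}\sin2\beta_B\ge2|\mu_B|$ and $|\tilde A_f|\le\hat m_{T_f}+\hat m_{\bar T_f}$ for all three pairs. For $\tan\beta_B=1$, these three inequalities on $\tilde A_f$ are also necessary.*

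*(b) For any $\tan\beta_B$, stability requires $|\tilde A_f|\le\tilde A_f^{\max}$.*

*(c) If $|\tilde A_f|<\tilde A_f^{\max}$, the vacuum is stable once $m_{A_B}$ and the soft masses of the other two pairs are large enough.*

Part (a) is the analogue of the stop condition in [8]. Parts (b) and (c) show that (21) is the exact boundary in the parameters of one pair.

*Proof of (b).* For a unit vector in pair $f$, let $u=|T_f|^2-|\bar T_f|^2$ and $y=2|\bar T_f\cdot T_f|$. Then $p$ and $k$ in (11) take the values (20). Also $x\le M_f|\tilde A_f|y$, with equality for a suitable phase.

The F-term, $U(1)_B$ and hypercharge parts of $\Lambda$ are those shown in (20). The colour D-term is

$$\frac{g_3^2}{4}\Big[{\rm Tr}\,C^2-\tfrac13({\rm Tr}\,C)^2\Big],\qquad C=T_fT_f^\dagger-\bar T_f^*\bar T_f^T,\qquad{\rm Tr}\,C=u.$$

For $U$ and $D$ we have ${\rm Tr}\,C^2=(1+u^2-y^2)/2$, which gives $\Lambda=\Lambda_f$.

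For $Q$, the matrix $C$ has at most two eigenvalues of each sign, so ${\rm Tr}\,C^2\ge u^2/2$ and $\Lambda\ge\Lambda_Q$. To attain equality, let the doublets occupy two colours, with

$$Q_4=\tfrac12\sqrt{1+u}\ {\rm diag}(1,1),\qquad Q_5^c=\tfrac12\sqrt{1-u}\ {\rm diag}(e^{i\chi},e^{-i\chi})$$

in dual bases. The $SU(2)$ D-term then vanishes, and $y=\sqrt{1-u^2}\,|\cos\chi|$ covers its whole range.

Hence (14) holds for every direction in the pair if and only if $|\tilde A_f|\le\tilde A_f^{\max}$.

*Proof of (a).* Put $\delta=\Phi\sin\beta_B-\varphi^*\cos\beta_B$ and $w_f=\lambda_f\bar T_f\cdot T_f$. Using (3) and (4) and completing squares gives

$$\begin{aligned}V-V_{\rm vac}={}&\Big(m_{A_B}^2-\frac{4|\mu_B|^2}{\sin^22\beta_B}\Big)|\delta|^2+\Big|w_Q-\frac{\mu_B\delta^*}{\cos\beta_B}\Big|^2+\Big|w_U+w_D+\frac{\mu_B\delta}{\sin\beta_B}\Big|^2\\&+\frac{g_B^2}{2}\Big(\sum_iB_i|z_i|^2-\frac{\Delta_B}{g_B^2}\Big)^2+V_++\sum_fV_f.\end{aligned}\tag{22}$$

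The sum over $i$ includes $\Phi$ and $\varphi$. The quartic $V_+\ge0$ collects the Standard Model D-terms and the F-terms of $H_u,H_d$. The last terms are

$$V_f=(\hat m_{T_f}^2+|\lambda_fS_f|^2)|T_f|^2+(\hat m_{\bar T_f}^2+|\lambda_fS_f|^2)|\bar T_f|^2-2\,{\rm Re}(\tilde A_fS_fw_f).$$

The inequality $(a^2+r^2)(b^2+r^2)\ge r^2(a+b)^2$, with $r=|\lambda_fS_f|$, shows that $V_f\ge0$ when $|\tilde A_f|\le\hat m_{T_f}+\hat m_{\bar T_f}$. This proves sufficiency.

For $\tan\beta_B=1$ we have $\eta=0$ and $k=M_f^2$. Then (21) gives

$$(\tilde A_f^{\max})^2=\inf_u\left[\frac{2m_{T_f}^2}{1-u}+\frac{2m_{\bar T_f}^2}{1+u}\right]=(m_{T_f}+m_{\bar T_f})^2,$$

and necessity follows from (b).

*Proof of (c).* Write $z_f$ for the squarks of pair $f$, $z'$ for the others, and $\hat m^2=\min(\hat m_{T_f}^2,\hat m_{\bar T_f}^2)$. Start from a potential $V_*$ with $m_{A_B}\sin2\beta_B>2|\mu_B|$ and with the other soft masses so large that $\sum_{f'\ne f}V_{f'}\ge L|z'|^2$. Any $L$ can be reached, and we fix it below. Raising $m_{A_B}^2$ and these squared soft masses by $n$, at fixed VEVs, gives

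$$V_n=V_*+n(|\delta|^2+|z'|^2).$$

First, the set where $V_*<V_{\rm vac}$ is bounded. If $|\lambda_fS_f|\ge|\tilde A_f|$, every term of (22) is nonnegative. Otherwise $S_f$ is bounded and $V_f\ge\hat m^2|z_f|^2-b_1|w_f|$ for a constant $b_1$. Let $J^2$ be the square in the first line of (22) that contains $w_f$, with $J\geq0$. Then $|w_f|\le J+b_2(|\delta|+|z'|^2)$ for a constant $b_2$. With $b_0>0$ the coefficient of $|\delta|^2$ in (22),

$$V_*-V_{\rm vac}\ge(J^2-b_1J)+(b_0|\delta|^2-b_1b_2|\delta|)+(L-b_1b_2)|z'|^2+\hat m^2|z_f|^2.$$

Choose $L>b_1b_2$. The right side is then negative only for bounded $\delta,z',z_f$. Bounded $S_f$ and $\delta$ imply bounded $\Phi$ and $\varphi$.

Second, consider the subspace $\delta=z'=0$. Up to a $U(1)_B$ rotation, it consists of the configurations in (13). There $V\ge V_{\rm vac}$ for any mixing parameter of modulus up to $\tilde A_f^{\max}$, by the proof of (b). For zero mixing, (22) gives $V-V_{\rm vac}\ge\hat m^2|z_f|^2$. Since $V$ is affine in $\tilde A_f$ and $|\tilde A_f|<\tilde A_f^{\max}$, we get $V_*-V_{\rm vac}\ge\epsilon|z_f|^2$ on this subspace for some $\epsilon>0$.

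Now suppose that $V_n(\xi_n)<V_{\rm vac}$ at points $\xi_n$ with $n\to\infty$. By the first step, a subsequence converges to a point $\xi$. It has $\delta=z'=0$ and $V_*(\xi)\le V_{\rm vac}$. By the second step, $z_f=0$ and $V_*(\xi)=V_{\rm vac}$.

The squark mass matrix at $\xi$ is block diagonal in the pairs and bounded below by $\min(\epsilon,L)$. It therefore stays positive near $\xi$. The remaining parts of $V_*-V_{\rm vac}$, namely the pure Higgs part and the squark quartic, are nonnegative. So $V_*\ge V_{\rm vac}$ near $\xi$, which contradicts $V_*(\xi_n)\le V_n(\xi_n)<V_{\rm vac}$. ∎

By Theorem 1, the bound in (b) also holds in the full model with $v\ne0$, provided $\Omega$ and $k$ are taken from (2) and (11). The changes are of order $v^4$ and $v^2$ respectively.

## V. Numerical results

The numbers below are direct evaluations of the formulas above; no scan is involved. Following [4], we take $v_{bt}=5$ TeV, $m_{Z_B}=1$ TeV and $\mu_B=1.1$ TeV.

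For $\tan\beta_B=2.5$, condition (5) says that all baryon neutralinos are heavier than 500 GeV exactly when

$$|M_B-0.395\ {\rm TeV}|>0.510\ {\rm TeV}.$$

This includes negative and complex $M_B$, which were not scanned in [4].

To illustrate Theorem 2, take quark masses $(1.7,\,2.4)$ TeV and squark masses $(1.2,\,1.5,\,2.0,\,3.0)$ TeV. Suitable soft masses produce this spectrum without tachyons, and it obeys the first line of (16). It violates the second line whenever $\bar\eta\le0.4\ {\rm TeV}^2$. In that range no choice of soft terms makes the vacuum stable.

Table I compares the mass limits with stability for single pairs. We neglect $v$, take $B_4=3/2$ as in [3], and give both members of a pair the soft mass $m_0$. We read the soft masses in Table I of [4] as $m_0=2.5$ TeV. For the necessary bound we use the direction $u=0$, $y=1$ in (21). In all four rows it gives

$$|\tilde A_f|\le\frac{2}{M_f}\sqrt{(k+\eta)(m_0^2-\eta)},\qquad k=M_f^2\mp\frac{\Delta_B}{2},\qquad \eta=\frac{|\Delta_B|}{2}\sqrt{1+\frac{2|\lambda_f|^2}{g_B^2}}.\tag{23}$$

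Minimizing over $(u,y)$ can only tighten this bound.

| Pair | $\tan\beta_B$ | $\lambda_f$ | $m_0$ | $M_f$ | No tachyon | Squarks above 1 TeV | Necessary, (23) | Sufficient, Thm. 3(a) | Mass floor |
|---|---|---|---|---|---|---|---|---|---|
| $Q$ | 2.5 | 0.5 | 2.5 | 0.66 | 10.39 | 8.86 | 8.14 | 5.06 | 1.21 |
| $Q$ | 2.5 | 0.7 | 2.5 | 0.92 | 7.88 | 6.78 | 7.00 | 5.06 | 0.89 |
| $U$ | 2.5 | 0.5 | 2.5 | 1.64 | 5.32 | 4.71 | 5.13 | 4.92 | 0.55 |
| $Q$ | 1.2 | 0.7 | 6.0 | 1.58 | 24.33 | 23.70 | 12.60 | 12.01 | 4.31 |

**Table I.** Masses are in TeV. Columns 6–9 are upper limits on $|\tilde A_f|$. The last column is the lower bound on the lighter squark of the pair implied by (23).

The first row uses the default parameters of [4]. There, no trilinear coupling can push a squark of the $Q$ pair below 1.2 TeV in a stable vacuum.

The second row uses the value of $\lambda_Q$ from Fig. 11 of [4]. The 1 TeV contour lies at $A_{BQ}\simeq9.5$ TeV. With the coefficient $\sqrt2$ printed in [4] it would lie at 12.3 TeV, close to the value quoted there.

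Stability matters most for heavy squarks. In the last row it reduces the allowed area in the complex $\tilde A_Q$ plane by a factor of about 3.5 relative to the 1 TeV limit. The necessary and sufficient bounds in that row differ by only 5%.

## VI. Conclusion

Equations (5), (7), (8) and (10) give the exact regions allowed by any lower limits on the baryon neutralino, exotic quark, $X$ scalar and exotic squark masses. A stable vacuum adds the inequalities (16) and the mass floor (17), for arbitrary trilinear couplings, phases and exotic quark mixing. When the vacuum D-terms vanish, (16) characterizes the possible spectra completely. For general $\tan\beta_B$, (21) is the exact limit on the mixing of one squark pair in the baryonic sector.

Three limitations remain. For $\tan\beta_B\ne1$ we have not found the joint boundary of all three pairs, and the converse in Theorem 3(c) needs a heavy pseudoscalar. Theorem 3 does not exclude deeper minima involving other scalars. Finally, a vacuum that violates our conditions could still be long-lived [13]; we have computed neither tunnelling rates nor loop corrections.
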